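\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Homological eigenvalues in $p$-covers]{Homological eigenvalues in finite $p$-covers: a short proof of Hadari's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadari proved that a pseudo-Anosov mapping class of a surface with boundary, or a fully irreducible automorphism of a free group, has an eigenvalue off the unit circle on the homology of some finite solvable cover. We give a short and elementary proof. It also shows that the deck group can be taken to be a $p$-group, for any prescribed prime $p$.
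\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected orientable surface, and let $f$ be an element of its mapping class group $\Mod(\Sigma)$. The action of $f$ on $H_1(\Sigma;\BZ)$ can be trivial even when $f$ is pseudo-Anosov. Much more is visible in finite covers. Koberda showed that the actions of the lifts of $f$ on homology determine its Nielsen--Thurston type \cite{Ko1}. When $\Sigma$ has boundary, Hadari showed that they detect whether $f$ has infinite order \cite{Ha1}. On the other hand, McMullen proved that their spectral radii can stay bounded away from the dilatation of a pseudo-Anosov class \cite{Mc}, and he raised the following question.

\begin{question}
Does every pseudo-Anosov class have a lift to a finite cover whose spectral radius on first homology is greater than $1$?
\end{question}

Hadari \cite{Ha2} and Liu \cite{Li} independently showed that the answer is yes. Liu treats all compact surfaces, using the virtual specialness theory of Agol and Wise. Hadari treats surfaces with boundary and fully irreducible automorphisms, and obtains solvable covers. In this paper we give a short proof of Hadari's theorems, with ``solvable'' improved to ``$p$-group''.

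\begin{theorem}\label{surface}
Suppose that $\partial\Sigma\neq\emptyset$ and that $f\in\Mod(\Sigma)$ has positive topological entropy. Then $f$ has a lift to a regular finite cover $\Sigma'\to\Sigma$ whose action on $H_1(\Sigma';\BZ)$ has an eigenvalue of modulus greater than $1$. If $f$ is pseudo-Anosov and $p$ is any prime, the deck group can be taken to be a $p$-group.
\end{theorem}

Let $F$ be a free group of finite rank $r\geq2$. An automorphism of $F$ is \emph{fully irreducible} if none of its positive powers preserves the conjugacy class of a proper nontrivial free factor. We deduce Theorem \ref{surface} from the following statement.

\begin{theorem}\label{free}
Let $f\in\Aut(F)$ be fully irreducible, or let its outer class be induced by a pseudo-Anosov mapping class. For every prime $p$ there is a characteristic subgroup $K\leq F$ of $p$-power index such that $f_*\colon H_1(K;\BZ)\to H_1(K;\BZ)$ has an eigenvalue of modulus greater than $1$.
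\end{theorem}

\begin{remark}
Several ingredients are borrowed, although we prove each in the form we need. From Hadari \cite{Ha1,Ha2} we take the use of the Magnus matrix, the transition graph and its extremal subgraphs (Lemma \ref{extremal}), the idea of shrinking these subgraphs by means of nilpotent quotients, and the deduction of Theorem \ref{surface} from Theorem \ref{free}. Koberda \cite{Ko2} observed that the mapping torus of a counterexample to McMullen's question would be large, and the largeness criterion we use is Howie's \cite{Ho}. Lemma \ref{kronecker} is a form of Boyd's several-variable Kronecker theorem \cite{Bo}, which Sun \cite{Su} brought to this problem. We prove it with a congruence in the style of Dobrowolski \cite{Do}. Lemma \ref{cover}(b) is an elementary substitute for results of Fried \cite[Expos\'e 14]{FLP} and of Dowdall, Kapovich and Leininger \cite{DKL}. Liu \cite{Li} also plays extremal directions against the homology of a quotient of the mapping torus group, which he obtains from Wise's special quotient theorem.

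As far as we know, the new points are the tensor product in Lemma \ref{stable}, the reduction modulo $p$ in Lemma \ref{top}, and the count in Section \ref{finish}. They replace the iterated covers, deformation lemmas and polytope lemmas of \cite{Ha2}. We do not treat closed surfaces.
\end{remark}

\subsection{Strategy and organization of the proof}
Everything reduces to the fully irreducible case. Suppose that $f$ is a counterexample, and let $G=F\rtimes_f\BZ$. In Section \ref{magnus} we encode a train track map for $f$ by a matrix over $\BZ[G]$. After passing to a $p$-cover and abelianizing, the nonzero eigenvalues of this matrix are monomials. We call their exponents \emph{slopes}.

In Section \ref{transition} we express traces of powers of the matrix as signed sums over the cycles of a graph, and show that these cycles span the homology of every $p$-cover. In Section \ref{stability} we show that the cycles which are extremal in a given direction cannot all cancel. So the slopes span the homology as well.

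In Section \ref{proofs} we show that there are too few slopes for this. A monomial eigenvalue yields a map from a finite index subgroup of $G$ onto a free group of rank two. A subgroup of index $d$ in this free group has homology of rank $d+1$. If the subgroup contains no short elements, then every nonzero slope has high multiplicity, and there are at most $d$ different ones.

\section{The Magnus matrix and its slopes}\label{magnus}

\subsection{Tame automorphisms}
Fix a prime $p$. A subgroup of a finitely generated group is \emph{open} if it contains a normal subgroup of $p$-power index. By intersecting images under automorphisms, one sees that every open subgroup contains a characteristic subgroup of $p$-power index, and that an open subgroup of an open subgroup is open. A \emph{$p$-representation} is a finite dimensional complex representation whose image is a finite $p$-group. This class is closed under restriction, tensor products, and induction from open subgroups.

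If $\alpha\in\Aut(F)$ preserves a finite index subgroup $K$, let $\sigma(\alpha,K)$ be its spectral radius on $H_1(K;\BC)$.

\begin{lemma}\label{compare}
Let $K_0\leq K$ be finite index subgroups of $F$, with $K_0$ characteristic in $F$. If $\alpha$ preserves $K$ and lies in the outer class of $f^k$, $k\geq1$, then $\sigma(\alpha,K)\leq\sigma(f,K_0)^k$.
\end{lemma}

\begin{proof}
The map $H_1(K_0;\BC)\to H_1(K;\BC)$ is onto and $\alpha$-equivariant, so $\sigma(\alpha,K)\leq\sigma(\alpha,K_0)$. Inner automorphisms of $F$ act on $H_1(K_0;\BC)$ through a finite group. Hence the norms of $\alpha^j$ and $f^{kj}$ on this space agree up to a factor bounded independently of $j$, and $\sigma(\alpha,K_0)=\sigma(f,K_0)^k$.
\end{proof}

\begin{definition}
An automorphism $f$ is \emph{tame} if $\sigma(f,K)\leq1$ for every characteristic open subgroup $K\leq F$.
\end{definition}

Theorem \ref{free} says that certain automorphisms are not tame. By Lemma \ref{compare}, if $f$ is tame and $\alpha$ lies in the outer class of a positive power of $f$, then $\sigma(\alpha,K)\leq1$ for every $\alpha$-invariant open subgroup $K$. In particular, $\alpha$ is tame.

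\subsection{The Magnus matrix}
From here until Section \ref{finish}, $f$ is fully irreducible. Its outer class is then represented by a homotopy equivalence $\varphi\colon\Gamma\to\Gamma$ of a finite connected graph, taking vertices to vertices and edges to edge paths, with the following properties. (See \cite[Theorem 1.7]{BH} for the existence of $\varphi$ satisfying (T1), and \cite[Lemma 2.4 and Proposition 4.1]{Ka} for the rest.)

\begin{itemize}
\item[(T1)] For every edge $e$ and every $k\geq1$, the path $\varphi^k(e)$ is reduced.
\item[(T2)] For large $k$, each path $\varphi^k(e)$ crosses every edge.
\item[(T3)] The Whitehead graph at each vertex $v$ is connected. This is the graph on the half-edges at $v$ in which two half-edges are joined if some path $\varphi^k(e)$ passes through $v$ along them.
\end{itemize}
Positive powers of $\varphi$ have the same properties.

Let $E$ be the edge set of $\Gamma$. Orient each $e\in E$ and choose a lift $\wt e$ to the universal cover $\wt\Gamma$. Let $\wt\varphi$ be the lift of $\varphi$ satisfying $\wt\varphi(wx)=f(w)\wt\varphi(x)$ for $w\in F$, and put
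\[
G=\langle F,t\mid t^{-1}wt=f(w)\text{ for }w\in F\rangle .
\]

\begin{definition}
The \emph{Magnus matrix} $A$ is the $E\times E$ matrix over $\BZ[G]$ whose $(e,e')$ entry has one term $\pm tw$ for each edge $w\wt e'$ of the path $\wt\varphi(\wt e)$. The sign records the direction in which that edge is crossed.
\end{definition}

Since $(t^kw)(tw')=t^{k+1}f(w)w'$, the terms $\pm t^kw$ of $(A^k)_{ee'}$ correspond in the same way to the edges $w\wt e'$ of $\wt\varphi^k(\wt e)$. For a representation $\rho$, we write $\rho(A)$ for the block matrix obtained by applying $\rho$ to each entry.

\begin{lemma}[The specialization lemma]\label{special}
If $f$ is tame and $\rho$ is a $p$-representation of $G$, then $\rho(A)$ has spectral radius at most $1$.
\end{lemma}

\begin{proof}
Put $K=F\cap\ker\rho$, and choose $k\geq1$ with $\rho(t^k)=1$. Write $A^k=t^kJ$, where $J$ has entries in $\BZ[F]$. Since $f^k$ acts trivially on $F/K$, the map $\wt\varphi^k$ acts on $C_1(K\backslash\wt\Gamma;\BC)=\BC[F/K]^E$ as right multiplication by $J$. Every eigenvalue of $\rho(A)^k=\rho(J)$ is an eigenvalue of this chain map, because the regular representation of $F/K$ contains every irreducible one.

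On the invariant subspace $H_1(K;\BC)$ the chain map has spectral radius at most $1$, by tameness. The quotient embeds equivariantly in the space of $0$-chains. There the powers of the map are bounded, as vertices go to vertices.
\end{proof}

\subsection{The Kronecker lemma}
Write $x^v=x_1^{v_1}\cdots x_b^{v_b}$ for $v\in\BQ^b$. We take eigenvalues of matrices of Laurent polynomials in an algebraically closed field containing the domain $\BC[x^v:v\in\BQ^b]$.

\begin{lemma}[The Kronecker lemma]\label{kronecker}
Let $M$ be a $d\times d$ matrix over $\BZ[x_1^{\pm1},\dots,x_b^{\pm1}]$. Suppose that $M$ has spectral radius at most $1$ whenever roots of unity of $p$-power order are substituted for the variables. Then every nonzero eigenvalue of $M$ has the form $\zeta x^v$, with $\zeta$ a root of unity and $v\in\BQ^b$.
\end{lemma}

\begin{proof}
Put $\tau_k(x)=\Tr M^k$. Then $|\tau_k|\leq d$ on a dense subset of the unit torus, and hence on all of it. So the coefficients of $\tau_k$ are integers of modulus at most $d$. For a prime $\ell$, the Frobenius map gives
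\[
\tau_{k\ell}(x)\equiv\tau_k(x)^\ell\equiv\tau_k(x_1^\ell,\dots,x_b^\ell)\pmod\ell .
\]
When $\ell>2d$, the bound on coefficients forces the outer terms to be equal. Thus $\tau_{kn}(x)=\tau_k(x_1^n,\dots,x_b^n)$ for every $n$ prime to $D=(2d)!$.

Let $\lambda_i$ be the nonzero eigenvalues of $M$. Choose $k$ so that $\lambda_i^k=\lambda_{i'}^k$ whenever $\lambda_i/\lambda_{i'}$ is a root of unity, and write $\tau_k=\sum_hc_hx^h$. Taking $n=1+jD$ gives
\[
\sum_i\lambda_i^k\,(\lambda_i^{kD})^j=\sum_hc_hx^h\,(x^{Dh})^j\qquad\text{for all }j\geq0 .
\]
Geometric progressions with distinct ratios are linearly independent. By the choice of $k$, terms on the left with the same ratio are equal, so they do not cancel. Hence each $\lambda_i^{kD}$ equals some $x^{Dh}$.
\end{proof}

\begin{definition}
List the nonzero eigenvalues of such a matrix $M$, with multiplicity, as $\zeta_ix^{v_i}$. The vectors $v_i$ are the \emph{slopes} of $M$.
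\end{definition}

For every $v\in\BQ^b$ and $k\geq1$,
\begin{equation}\label{slopes}
\text{the coefficient of $x^{kv}$ in $\Tr M^k$ is }\sum_{i:\,v_i=v}\zeta_i^k .
\end{equation}
By the Vandermonde determinant, if $v$ is a slope of multiplicity $m\geq1$, then this coefficient is nonzero for some $k\leq m$.

\section{The transition graph and its covers}\label{transition}

\subsection{Labeled graphs and extremal subgraphs}
A \emph{labeled graph} over a group $N$ is a finite directed graph $S$ in which each arrow $\eta$ has a sign $s(\eta)=\pm1$ and a label $g(\eta)\in N$. Signs and labels multiply along paths. A \emph{cycle} is a based closed directed path $\gamma$ of length $|\gamma|\geq1$, possibly with repetitions. Let $A_S$ be the matrix whose $(v,v')$ entry is the sum of $s(\eta)g(\eta)$ over the arrows from $v$ to $v'$. For every representation $\rho$ of $N$ over a commutative ring,
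\begin{equation}\label{trace}
\Tr\rho(A_S)^k=\sum_{|\gamma|=k}s(\gamma)\Tr\rho(g(\gamma)).
\end{equation}

\begin{observation}\label{relabel}
Suppose that $S$ is strongly connected, and let $H$ be the group generated by the labels of the cycles based at a vertex $o$. Choose a directed path $a_v$ from $o$ to each vertex $v$, with $a_o$ trivial. Give each arrow $\eta\colon v\to v'$ the new label $g(a_v)g(\eta)g(a_{v'})^{-1}$. This lies in $H$, since it equals $g(a_v\eta b)g(a_{v'}b)^{-1}$ for any directed path $b$ from $v'$ to $o$. The relabeling conjugates the matrix of each subgraph by a diagonal matrix with entries in $N$. It does not change the labels of closed walks at $o$, even if they cross some arrows backwards (contributing inverse labels). So the labels of all such walks lie in $H$.
\end{observation}

Suppose that $S$ contains a cycle, and let $\omega\colon N\to\BZ$ be a homomorphism. Write $\omega(\gamma)$ for $\omega(g(\gamma))$, and call $\omega(\gamma)/|\gamma|$ the \emph{mean} of the cycle $\gamma$. Cycles decompose into simple cycles, so there is a largest mean $\mu$. The \emph{extremal subgraph} $S_\omega$ is the union of the cycles of mean $\mu$. For a variable $u$, let $u^\omega$ be the character $g\mapsto u^{\omega(g)}$.

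\begin{lemma}\label{extremal}
Every cycle of $S_\omega$ has mean $\mu$. Consequently, for every complex representation $\rho$ of $N$, the coefficient of $u^{k\mu}$ in $\Tr\,(u^\omega\otimes\rho)(A_S)^k$ is $\Tr\rho(A_{S_\omega})^k$.
\end{lemma}

\begin{proof}
Give each arrow $\eta$ the weight $\omega(\eta)-\mu$, so that no cycle has positive weight. Each arrow of $S_\omega$ has a return path of the opposite weight. Given a cycle $\gamma$ in $S_\omega$, the return paths of its arrows, taken in reverse order, form a cycle whose weight is opposite to that of $\gamma$. So both weights are $0$. The second claim now follows from \eqref{trace}.
\end{proof}

\subsection{The graphs $T_N$}
The \emph{transition graph} $T$ has vertex set $E$. For each term $\pm tw$ of $A_{ee'}$ it has an arrow $e\to e'$, with that sign and with label $tw$. Thus $A_T=A$.

Let $N\leq G$ be open, and let $R\ni1$ be a set of representatives of its right cosets. We define a labeled graph $T_N$ over $N$, with vertex set $R\times E$. For each $y\in R$ and each arrow $\eta\colon e\to e'$ of $T$, let $y'\in R$ represent $Nyg(\eta)$. Draw an arrow $(y,e)\to(y',e')$ with sign $s(\eta)$ and label $yg(\eta)y'^{-1}$. We write $A_N$ for the matrix of $T_N$.

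\begin{lemma}\label{cover}
Let $N\leq G$ be open.
\begin{enumerate}
\item[(a)] A cycle of length $k$ in $T_N$ has its label in $t^kF$. Distinct cycles based at the same vertex have distinct labels.
\item[(b)] The labels of the cycles of $T_N$ generate $N$.
\item[(c)] If $f$ is tame and $\rho$ is a $p$-representation of $N$, then $\rho(A_N)$ has spectral radius at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The directed paths of length $k$ from $e$ in $T$ correspond to the successive edges of $\wt\varphi^k(\wt e)$, and the label and endpoint of such a path determine the corresponding edge of $\wt\Gamma$. By (T1), $\wt\varphi^k(\wt e)$ is a reduced path in a tree, so it crosses no edge twice. This proves (a) for $T$. A cycle of $T_N$ at $(y,e)$ is determined by its projection $\gamma$ to $T$ and has label $yg(\gamma)y^{-1}$, so (a) holds for $T_N$.

(b) Let $\wt T$ be the graph on $G\times E$ with arrows $(y,e)\to(yg(\eta),e')$. Think of the vertex $(t^kw,e)$ as the edge $w\wt e$ of $\wt\Gamma$ at level $k\in\BZ$. Then the arrows lead from an edge at level $k$ to the edges of its $\wt\varphi$-image at level $k+1$. A translate of a path $\wt\varphi^j(\wt e)$ is again the $\wt\varphi^j$-image of an edge, so at any given level its edges lie in one component of $\wt T$. By (T3), the same holds for the edges at any vertex of $\wt\Gamma$, and hence for all the edges of $\wt\Gamma$. Consecutive levels are joined by arrows, so $\wt T$ is connected.

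It follows that $T_N=N\backslash\wt T$ is connected. By (T2) each arrow of $T$ lies on a cycle, and a power of this cycle lifts to a cycle through any given lift of the arrow. So $T_N$ is strongly connected. For $y\in N$, a walk in $\wt T$ from $(1,e)$ to $(y,e)$ projects to a closed walk with label $y$. Now apply Observation \ref{relabel}.

(c) Up to the order of the basis, $\rho(A_N)$ is $(\operatorname{Ind}_N^G\rho)(A)$. Apply Lemma \ref{special}.
\end{proof}

\section{Stability of extremal subgraphs}\label{stability}

In this section we assume that $f$ acts unipotently on $H_1(F;\BZ)$, and we fix an open subgroup $N\leq G$.

\subsection{Nilpotent quotients}
The lower central series of $F$ has trivial intersection, and its factors are free abelian of finite rank \cite[Chapter 5]{MKS}. Each factor is a quotient of a tensor power of $H_1(F;\BZ)$. So $f$ acts on it unipotently, and therefore by a unitriangular matrix in some integral basis. Refining the series accordingly, we obtain normal subgroups
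\[
F=Z_0>Z_1>Z_2>\cdots
\]
of $G$, with trivial intersection, such that $Z_j/Z_{j+1}$ is infinite cyclic and central in $G/Z_{j+1}$. The groups $G/Z_j$ are finitely generated, torsion free and nilpotent. By Gruenberg's theorem \cite{Gr}, such groups are residually finite $p$-groups.

\subsection{The stability lemma and the top slope lemma}

\begin{definition}
A subgraph $S\subseteq T_N$ is \emph{stable} if there is a $p$-representation $\rho$ of $N$ for which $\rho(A_S)$ is not nilpotent.
\end{definition}

\begin{lemma}[The stability lemma]\label{stable}
Every subgraph $S\subseteq T_N$ that contains a cycle is stable.
\end{lemma}

\begin{proof}
We use induction on the number of arrows. The matrix $A_S$ is block triangular with respect to the strongly connected components, so we may assume that $S$ is strongly connected. If $S$ is a circle, then $A_S$ is invertible and the trivial representation will do.

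Otherwise some vertex $o$ has two outgoing arrows, which begin cycles $\gamma_1$ and $\gamma_2$. Let $H$ be generated by the labels of the cycles at $o$. By Lemma \ref{cover}(a), the labels of $\gamma_1\gamma_2$ and $\gamma_2\gamma_1$ are distinct and lie in the same coset of $F$. So $H\cap F\neq1$. Relabel $S$ over $H$ as in Observation \ref{relabel}. This does not affect the stability of any subgraph.

Let $j$ be the largest index with $H\cap F\leq Z_j$. The image of $H\cap F$ in $G/Z_{j+1}$ is a central infinite cyclic group $\langle c\rangle$. The image of $H$ in $G/F=\BZ$ is $q\BZ$ for some $q\geq1$. Hence the image of $H$ in $G/Z_{j+1}$ is $\langle z\rangle\times\langle c\rangle\cong\BZ^2$, where $z$ maps to $q$. Let $\omega\colon H\to\BZ$ be the exponent of $c$, so that the label of a cycle $\gamma$ maps to $z^{|\gamma|/q}c^{\omega(\gamma)}$.

These elements generate $\BZ^2$, so the cycles of $S$ do not all have the same mean. By Lemma \ref{extremal}, $S_\omega$ has fewer arrows than $S$. By induction there are a $p$-representation $\rho$ of $N$ and a $k\geq1$ with $\Tr\rho(A_{S_\omega})^k\neq0$. In particular $q$ divides $k$. By Lemma \ref{extremal} again, the Laurent polynomial
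\[
P(u)=\Tr\,(u^\omega\otimes\rho)(A_S)^k
\]
is nonzero.

Let $Q$ be a finite $p$-group quotient of $G/Z_{j+1}$, and let $\pi$ be its regular representation. The image of $H$ in $Q$ is abelian, and each of its characters $\chi$ is a summand of $\pi|_H$. Since $c$ has arbitrarily large order in such quotients, we can choose $Q$ and $\chi$ with $P(\chi(c))\neq0$. By \eqref{trace},
\[
\Tr\,(\chi\otimes\rho)(A_S)^k=\chi(z)^{k/q}P(\chi(c))\neq0 .
\]
Thus $(\pi\otimes\rho)(A_S)$ has a summand which is not nilpotent. As $\pi\otimes\rho$ is a $p$-representation of $N$, the graph $S$ is stable.
\end{proof}

For tame $f$, reduction modulo $p$ shows that the trivial representation already detects an extremal subgraph.

\begin{lemma}[The top slope lemma]\label{top}
Suppose that $f$ is tame. Let $\omega\colon N\to\BZ$ be a homomorphism, and let $\mu$ be the largest mean of a cycle of $T_N$. Then $\mu$ is a slope of $u^\omega(A_N)$.
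\end{lemma}

\begin{proof}
The slopes are defined, by Lemmas \ref{cover}(c) and \ref{kronecker}. Suppose that $\mu$ is not one of them, and put $S=(T_N)_\omega$. By \eqref{slopes} and Lemma \ref{extremal}, the image of $A_S$ under the trivial representation has all its powers traceless, so it is nilpotent. In other words, some power of $A_S$ has its entries in the augmentation ideal of $\BZ[N]$.

Let $\pi$ be the regular representation, by permutation matrices, of a finite $p$-group quotient $Q$ of $N$. The augmentation ideal of $\mathbb F_p[Q]$ is nilpotent. Hence the integer matrix $\pi(A_S)$ is nilpotent modulo $p$.

On the other hand, Lemma \ref{kronecker} applies to $(u^\omega\otimes\pi)(A_N)$, by Lemma \ref{cover}(c). So \eqref{slopes} and Lemma \ref{extremal} give roots of unity $\zeta_i$ with $\Tr\pi(A_S)^k=\sum_i\zeta_i^k$ for all $k\geq1$. The $\zeta_i$ are therefore the nonzero eigenvalues of $\pi(A_S)$. If there were any, their product would give a non-leading coefficient $\pm1$ in the characteristic polynomial, contradicting nilpotence modulo $p$. So $\pi(A_S)$ is nilpotent.

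Every $p$-representation of $N$ is a summand of a multiple of some such $\pi$. Thus $S$ is not stable, which contradicts Lemma \ref{stable}.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\subsection{The free quotient lemmas}
Put $\Lambda=\BZ[u^{\pm1}]$. If $\psi$ maps a group onto $\BZ$, then $H_1(\ker\psi;\BZ)$ is a $\Lambda$-module, where $u$ acts as conjugation by an element of $\psi^{-1}(1)$.

\begin{lemma}[Howie \cite{Ho}]\label{howie}
Let $\psi\colon G\to\BZ$ be onto, and suppose that $H_1(\ker\psi;\BZ)$ has positive rank over $\Lambda$. Then $\psi^{-1}(n\BZ)$ maps onto a free group of rank two for all large $n$.
\end{lemma}

\begin{proof}
Take a finite presentation of $G$ with generators $y,x_1,\dots,x_m$, where $\psi(y)=1$ and $\psi(x_i)=0$. Then $\ker\psi$ is presented on the generators $x_{i,j}=y^jx_iy^{-j}$ by finitely many relators and their shifts in $j$. The module $H_1(\ker\psi;\BZ)$ is finitely generated and of positive rank, so it has a nonzero $\Lambda$-linear map to $\Lambda$. Taking the constant coefficient gives a nonzero homomorphism $c\colon\ker\psi\to\BZ$ which vanishes on all but finitely many $x_{i,j}$. Choose $C$ so that $c(x_{i,j})=0$ for $|j|>C$, and so that the indices $j$ within any one relator differ by at most $C$.

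Let $n>3C$. In the free group on $a$ and $b$, put
\[
\theta(x_{i,j+kn})=a^k\,b^{c(x_{i,j})}\,a^{-k}\qquad(|j|\leq C,\ k\in\BZ),
\]
and send the other $x_{i,j}$ to $1$. A relator $w$ meets at most one of the index ranges $[kn-C,kn+C]$. If it meets the $k$-th, its image is $a^kb^{c(y^{-kn}wy^{kn})}a^{-k}=1$. So $\theta$ is a homomorphism on $\ker\psi$. It extends to $\psi^{-1}(n\BZ)=\ker\psi\rtimes\langle y^n\rangle$ by $y^n\mapsto a$. The image is generated by $a$ and a nontrivial power of $b$.
\end{proof}

\begin{lemma}\label{large}
Suppose that $f$ is tame. After replacing $f$ by an automorphism in the outer class of a positive power, $f$ acts unipotently on $H_1(F;\BZ)$, and an open subgroup of $G$ maps onto a free group of rank two.
\end{lemma}

\begin{proof}
The eigenvalues of $f$ on $H_1(F;\BZ)$ are roots of unity, by Lemma \ref{kronecker} with no variables. Pass to a power which acts unipotently. There is then a surjection $\psi\colon F\to\BZ$ with $\psi\circ f=\psi$. Let $W\leq F$ be its kernel, and extend $\psi$ to $G$ by $\psi(t)=0$.

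The map $\wt\varphi$ acts on $C_1(W\backslash\wt\Gamma;\BZ)=\Lambda^E$ by the matrix $u^\psi(A)$. It acts invertibly, as $f_*$, on the submodule $V=H_1(W;\BZ)$, whose rank is at least $-\chi(\Gamma)=r-1\geq1$. By Lemmas \ref{special} and \ref{kronecker}, $f_*$ has an eigenvalue $\zeta u^v$ on $V\otimes_\Lambda\BQ(u)$. Passing to a further power, we may assume that $\zeta=1$ and $v\in\BZ$.

Now replace $\wt\varphi$ by $w\wt\varphi$, where $w\in F$ and $\psi(w)=-v$. This composes $f$ with an inner automorphism and turns the eigenvalue into $1$. So $V/(f_*-1)V$ has positive rank. Form $G$ for this new $f$, again with $\psi(t)=0$. The kernel of $\psi$ on $G$ is $W\rtimes\langle t\rangle$, and its first homology contains $V/(f_*-1)V$ as a submodule. Apply Lemma \ref{howie} with $n$ a power of $p$.
\end{proof}

\subsection{Completing the proofs}\label{finish}

\begin{proof}[Proof of Theorem \ref{free} in the fully irreducible case]
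Suppose that $f$ is tame. By Lemma \ref{large}, we may assume that $f$ acts unipotently on $H_1(F;\BZ)$, and that there is a surjection $\theta\colon G_1\to\Phi$ from an open subgroup of $G$ to a free group of rank two. Let $L$ be the number of vertices of $T_{G_1}$.

Consider the finitely many elements $\theta(g(\gamma))$, where $\gamma$ is a cycle of length at most $L$ in $T_{G_1}$. Free groups are residually finite $p$-groups, so there is a normal subgroup $\Phi'\lhd\Phi$ of $p$-power index $d$ which contains none of these elements except the identity. Put $N=\theta^{-1}(\Phi')$, and let
\[
h\colon N\longrightarrow H_1(\Phi';\BZ)\cong\BZ^{d+1}
\]
be the induced surjection. Let $M$ be the image of $A_N$ under $g\mapsto x^{h(g)}$. This matrix has size $Ld$, and by Lemma \ref{cover}(c) the Kronecker lemma applies to it.

A cycle of length at most $L$ in $T_N$ projects to a cycle in $T_{G_1}$, and their labels are conjugate in $G_1$. The images of these labels under $\theta$ lie in $\Phi'$, so they are trivial. By \eqref{trace}, $\Tr M^k$ is a constant for $1\leq k\leq L$. By \eqref{slopes} and the sentence after it, every nonzero slope of $M$ has multiplicity greater than $L$. Hence $M$ has at most $d$ distinct nonzero slopes in $\BQ^{d+1}$.

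Choose a nonzero integral linear form $\beta$ vanishing on all of them, and put $\omega=\beta\circ h$. Substituting $u^{\beta(v)}$ for $x^v$ shows that every slope of $u^\omega(A_N)$ is $0$. But $\omega\neq0$, so by Lemma \ref{cover}(b) it is nonzero on some cycle of $T_N$. After changing the sign of $\beta$ if necessary, the largest mean of a cycle is positive. This contradicts Lemma \ref{top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free} in the pseudo-Anosov case]
We use the fact that a pseudo-Anosov class on a surface with exactly one boundary component induces a fully irreducible automorphism \cite[Example 1.4 and Section 4]{BH}.

Write $F=\pi_1(\Sigma)$, and suppose that $f$ is tame. Choose a characteristic open subgroup $K\leq F$ containing none of the boundary loops, and let $\Sigma_K$ be the corresponding cover. Each boundary component of $\Sigma_K$ covers its image with degree at least $2$. If we regard boundary components as marked points, the lifted invariant foliations therefore have at least two prongs at every marked point.

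Choose $k\geq1$ so that the lift of $f^k$ fixes each marked point, and forget all of these points but one. The lift is still pseudo-Anosov, since no forgotten point has a single prong. We obtain a surjection $q\colon K\to F'$ onto the fundamental group of a surface with one boundary component, and a fully irreducible $f'\in\Aut(F')$ with $q\circ f^k=f'\circ q$.

Let $K'\leq F'$ be characteristic and open. Then $q^{-1}(K')$ is open in $F$ and invariant under $f^k$, and its first homology maps equivariantly onto that of $K'$. So $\sigma(f',K')\leq\sigma(f^k,q^{-1}(K'))\leq1$. Thus $f'$ is tame, contrary to the previous case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Take a base point on $\partial\Sigma$, so that $f$ acts on $F=\pi_1(\Sigma)$. A characteristic finite index subgroup $K_0\leq F$ defines a regular cover with deck group $F/K_0$, to which $f$ lifts with spectral radius $\sigma(f,K_0)$. So the pseudo-Anosov case is Theorem \ref{free}.

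In general, positive entropy means that some power of $f$ preserves an essential connected subsurface and is pseudo-Anosov on it \cite{FLP}. Let $\alpha$ be an automorphism in the outer class of this power which preserves the fundamental group of the subsurface. By Theorem \ref{free}, that group has an $\alpha$-invariant finite index subgroup $B$ such that $\alpha$ has an eigenvalue of modulus greater than $1$ on $H_1(B;\BC)$.

By M.~Hall's theorem \cite{Hall}, the finitely generated group $B$ is a free factor of a finite index subgroup $K\leq F$. In particular $H_1(B;\BC)$ embeds in $H_1(K;\BC)$. Some positive power $\alpha^j$ preserves $K$, and then $\sigma(\alpha^j,K)>1$. Let $K_0\leq K$ be a characteristic finite index subgroup of $F$. By Lemma \ref{compare}, $\sigma(f,K_0)>1$.
\end{proof}

\end{document}
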